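\documentclass{amsart}
\title{A determinantal proof of Kameko's theorem on the motivic Peterson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We derive Kameko's counterexamples to the motivic Peterson conjecture from elementary column operations on the Moore determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $V_n=(\mathbb{Z}/2)^n$, and let $P_n=H^*(BV_n;\mathbb{Z}/2)$, a polynomial algebra on $n$ classes of degree $1$. An element of $P_n$ is called \emph{hit} if it is a sum of values of Steenrod operations of positive degree. The hit problem asks for the quotient $QP_n^d$ of the degree $d$ part of $P_n$ by its hit elements; see \cite{walker-wood}. For a positive integer $d$, write $\alpha(d)$ for the number of ones among its binary digits, and $\beta(d)$ for the least number of terms needed to write $d$ as a sum of integers of the form $2^i-1$. Peterson conjectured the following vanishing result.

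\begin{theorem}[Wood \cite{wood}]\label{theorem:1.1}
The space $QP_n^d$ is zero whenever $\beta(d)>n$.
\end{theorem}

The same question can be asked in motivic cohomology. We recall the setting from \cite[Theorem 6.10, Sections 9 and 11]{voevodsky} and \cite[Section 1]{kameko}. Over $\mathbb{C}$, the mod $2$ motivic cohomology of $BV_n$ is
\[
M_n=\mathbb{Z}/2[\tau,x_1,\dots,x_n,y_1,\dots,y_n]/(x_1^2+\tau y_1,\dots,x_n^2+\tau y_n),
\]
with $\tau$, $x_i$, $y_i$ in bidegrees $(0,1)$, $(1,1)$, $(2,1)$. By \emph{degree} we mean the first component of the bidegree. As a ring, the motivic Steenrod algebra $\mathcal{A}^{*,*}$ is generated by $\tau$, the Bockstein $Q_0$, and the reduced powers $\wp^a$ of degree $2a$ for $a\geq 1$. We put $\wp^0=1$. The Bockstein is a derivation, the reduced powers satisfy
\[
\wp^a(uv)\equiv\sum_{b=0}^a\wp^{a-b}(u)\,\wp^b(v) \pmod{\tau},
\]
and the only nonzero values of $Q_0,\wp^1,\wp^2,\dots$ on the generators $\tau,x_i,y_i$ are
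\[
Q_0(x_i)=y_i,\qquad \wp^1(y_i)=y_i^2.
\]
An element of $M_n$ is \emph{hit} if it is a sum of values of operations whose two degrees have positive sum. Equivalently, it is a sum of elements $\tau u$, $Q_0u$ and $\wp^au$, with $a\geq 1$ and $u$ homogeneous. Let $QM_n^{d,*}$ be the quotient of the degree $d$ part of $M_n$ by its hit elements. The motivic Peterson conjecture, formulated in \cite{kameko}, reads as follows.

\begin{conjecture}\label{conjecture:1.2}
The space $QM_n^{d,*}$ is zero whenever $\beta(d)>n$.
\end{conjecture}

Kameko showed that it is false. Our aim is to give a short proof of his theorem.

\begin{theorem}[Kameko {\cite[Theorem 1.3]{kameko}}]\label{theorem:1.3}
Assume $\alpha(n-2)\geq 3$, and put $k=n-3$ and $d=(n-1)(2^{k+1}-2)+k$. Then $\beta(d)>n$ and $QM_n^{d,*}\neq 0$.
\end{theorem}

The hypothesis forces $n\geq 9$, and the first case is $n=9$, $d=1014$. As in \cite{kameko}, we use the monomial
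\[
z_k=x_1\cdots x_k\prod_{i=1}^k y_i^{2^k-1-2^{k-i}}\prod_{i=k+1}^n y_i^{2^k-1},
\]
whose degree is $(n-1)(2^{k+1}-2)+k$. The theorem follows at once from the next two statements.

\begin{proposition}\label{proposition:1.4}
For $1\leq k\leq n$, the monomial $z_k\in M_n$ is not hit.
\end{proposition}

\begin{proposition}\label{proposition:1.5}
If $n$ and $d$ are as in Theorem~\ref{theorem:1.3}, then $\beta(d)>n$.
\end{proposition}

The difficulty lies in Proposition~\ref{proposition:1.4}. Kameko \cite[Sections 3--5]{kameko} filters $P_n$ by binary weight vectors and constructs a basis of a filtration quotient, using rewriting rules for spanning and a family of homomorphisms $P_n\to P_{n-1}$ for independence. He then follows $Q_0$ through this basis case by case. Ph\'uc \cite{phuc} builds on the same basis. He shows that the hit elements project onto exactly the sums of an even number of Kameko's translates of $z_k$, and he finds further counterexamples for $n=2^r+1$. In both papers $z_k$ is detected by a parity count, performed after reduction to the basis.

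We replace that count by a closed formula: substitute a Moore determinant for the exterior part of a monomial, and read off a single coefficient. The formula vanishes on the image of $Q_0$ because a determinant with two equal columns is zero. It vanishes on the images of the $\wp^a$ because adding one column to another does not change a determinant. The filtration, the basis and the case analysis are then unnecessary.

The monomial $z_k$, the reduction modulo $\tau$ and the computation for Proposition~\ref{proposition:1.5} are Kameko's, and Lemma~\ref{lemma:3.2} is the standard reason why spikes are not hit. The determinant goes back to Moore \cite{moore}. Its use here was suggested by the known description of the determinants of Dickson and M\`ui in terms of Milnor operations, for which see Kameko and Mimura \cite[Appendix]{kameko-mimura}. Our contribution is formula \eqref{equation:phi} and the argument based on it.

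Section~\ref{section:2} treats Proposition~\ref{proposition:1.5}. Section~\ref{section:3} contains two standard lemmas, and Section~\ref{section:4} treats Proposition~\ref{proposition:1.4}. The proofs use nothing about motivic cohomology or the hit problem beyond the description of $M_n$ and $\mathcal{A}^{*,*}$ given above.

\section{Proof of Proposition~\ref{proposition:1.5}}\label{section:2}

If $d=(2^{i_1}-1)+\dots+(2^{i_s}-1)$ with $s\leq n$, then $d+n=2^{i_1}+\dots+2^{i_s}+(n-s)2^0$ is a sum of $n$ powers of $2$. Merging equal powers gives $\alpha(d+n)\leq n$. Thus $\alpha(d+n)>n$ implies $\beta(d)>n$. For $k=n-3$ we have
\[
d+n=(n-2)2^{n-2}+(2^{n-2}-1),
\]
so $\alpha(d+n)=\alpha(n-2)+n-2>n$. \qed

\section{The motivic hit problem}\label{section:3}

Put $Y_n=\mathbb{Z}/2[y_1,\dots,y_n]$ and
\[
N_n=M_n/(\tau)=\Lambda(x_1,\dots,x_n)\otimes Y_n.
\]
This is a free $Y_n$-module on the products $x_I=\prod_{i\in I}x_i$, where $I\subseteq\{1,\dots,n\}$. By the formulas in Section~\ref{section:1}, the operations $Q_0$ and $\wp^a$ descend to $N_n$, and there $\wp=\sum_{a\geq 0}\wp^a$ is the ring homomorphism given by $\wp(x_i)=x_i$ and $\wp(y_i)=y_i+y_i^2$. Hence, for $f\in Y_n$,
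\begin{equation}\label{equation:action}
Q_0(x_If)=\sum_{i\in I}x_{I\setminus\{i\}}\,y_if,\qquad \wp(x_If)=x_I\,\wp(f).
\end{equation}

\begin{lemma}\label{lemma:3.1}
Let $\varphi\colon N_n\to\mathbb{Z}/2$ be a linear map that vanishes in all degrees other than $d$ and satisfies $\varphi Q_0=0$ and $\varphi\wp=\varphi$. Then the composite $M_n\to N_n\to\mathbb{Z}/2$ vanishes on hit elements.
\end{lemma}

\begin{proof}
It clearly vanishes on $\tau u$ and $Q_0u$. Let $a\geq 1$, and let $u\in N_n$ be homogeneous. If $\deg u\neq d-2a$, then $\varphi(\wp^au)=0$ for degree reasons. If $\deg u=d-2a$, then $\wp^au$ is the degree $d$ component of $\wp u$, so $\varphi(\wp^au)=\varphi(\wp u)=\varphi(u)=0$.
\end{proof}

\begin{lemma}\label{lemma:3.2}
For $k,e\geq 0$, the coefficient of $y^{2^k-1}$ in $(y+y^2)^e\in\mathbb{Z}/2[y]$ is $1$ if $e=2^k-1$, and $0$ otherwise.
\end{lemma}

\begin{proof}
We may assume $e\leq 2^k-1$. The coefficient is then $\binom{e}{r}$, where $r=2^k-1-e$. The binary expansions of $e$ and $r$ have no $1$ in a common position. By Lucas' theorem, $\binom{e}{r}$ is therefore odd exactly when $r=0$.
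\end{proof}

\section{Proof of Proposition~\ref{proposition:1.4}}\label{section:4}

Fix $1\leq k\leq n$, and let $d=\deg z_k$. For $f\in Y_n$, let $c(f)$ be the coefficient of
\[
w=(y_1\cdots y_n)^{2^k-1}
\]
in $f$. Then $c$ vanishes on the ideal $J=(y_1^{2^k},\dots,y_n^{2^k})$. Applying Lemma~\ref{lemma:3.2} to each variable of a monomial, we also see that $c(\wp f)=c(f)$.

For a subset $I\subseteq\{1,\dots,n\}$, write $C_j$ for the column vector $(y_i^{2^j})_{i\in I}$. When $|I|=k$, the Moore determinant is
\[
\Delta_I=\det(C_0,C_1,\dots,C_{k-1})\in Y_n.
\]
There are no signs, since the characteristic is $2$. Define a linear map $\varphi\colon N_n\to\mathbb{Z}/2$ by
\begin{equation}\label{equation:phi}
\varphi(x_If)=
\begin{cases}
c(\Delta_If)&\text{if }|I|=k,\\
0&\text{otherwise,}
\end{cases}
\qquad f\in Y_n.
\end{equation}
Since $\deg\Delta_I=2^{k+1}-2$ and $\deg w=n(2^{k+1}-2)$, the map $\varphi$ vanishes outside degree $k+(n-1)(2^{k+1}-2)=d$. By Lemma~\ref{lemma:3.1}, the following statement proves Proposition~\ref{proposition:1.4}, and with it Theorem~\ref{theorem:1.3}.

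\begin{proposition}\label{proposition:4.1}
We have $\varphi Q_0=0$, $\varphi\wp=\varphi$ and $\varphi(z_k)=1$.
\end{proposition}

\begin{proof}
By \eqref{equation:action}, it suffices to check the first identity on $x_If$ with $|I|=k+1$. Expansion along the first column gives
\[
\sum_{i\in I}y_i\,\Delta_{I\setminus\{i\}}=\det(C_0,C_0,C_1,\dots,C_{k-1})=0.
\]
Hence $\varphi Q_0(x_If)=c\bigl(\sum_{i\in I}y_i\Delta_{I\setminus\{i\}}f\bigr)=0$.

It suffices to check the second identity on $x_If$ with $|I|=k$. The ring homomorphism $\wp$ sends $C_j$ to $C_j+C_{j+1}$, and the entries of $C_k$ lie in $J$. Therefore
\[
\wp(\Delta_I)\equiv\det(C_0+C_1,\dots,C_{k-2}+C_{k-1},C_{k-1})=\Delta_I\pmod{J},
\]
where the equality follows by column operations from right to left. Hence
\[
\varphi\wp(x_If)=c(\Delta_I\,\wp f)=c\bigl(\wp(\Delta_If)\bigr)=c(\Delta_If)=\varphi(x_If).
\]

Finally, $z_k=x_1\cdots x_k\cdot w/m$, where $m=y_1^{2^{k-1}}y_2^{2^{k-2}}\cdots y_k$. So $\varphi(z_k)$ is the coefficient of $m$ in $\Delta_{\{1,\dots,k\}}$. The $k!$ terms of this determinant are distinct monomials, and $m$ is the antidiagonal one. Hence $\varphi(z_k)=1$.
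\end{proof}

We close with two remarks, which are not needed for Theorem~\ref{theorem:1.3}.

\begin{remark}\label{remark:4.2}
Expanding $\Delta_I$ shows that $\varphi(u)$ counts, modulo $2$, the monomials of $u$ that are obtained from $z_k$ by permuting the indices. In particular, a sum of an odd number of such monomials is never hit. This recovers the assertion on odd sums in \cite[Theorem 1.1]{phuc}.
\end{remark}

\begin{remark}\label{remark:4.3}
Conjecture~\ref{conjecture:1.2} fails for every $n\geq 9$. Indeed, suppose that $\varphi\neq 0$ satisfies the hypotheses of Lemma~\ref{lemma:3.1} and that $\alpha(d+n)>n$. We have shown this to be the case for $(n,d)=(9,1014)$. Choose $t$ with $2^{t+1}>d+n$, and let $\psi\colon N_1\to\mathbb{Z}/2$ take the coefficient of $x_1y_1^{2^t-1}$. Then $\psi Q_0=0$ by \eqref{equation:action}, and $\psi\wp=\psi$ by Lemma~\ref{lemma:3.2}. Since $Q_0$ is a derivation and $\wp$ is multiplicative, the nonzero map $\varphi\otimes\psi$ on $N_{n+1}=N_n\otimes N_1$ satisfies the hypotheses of Lemma~\ref{lemma:3.1} in degree $d'=d+2^{t+1}-1$. Moreover,
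\[
\alpha(d'+n+1)=\alpha(d+n)+1>n+1.
\]
The claim follows by induction on $n$, together with the implication proved in Section~\ref{section:2}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{kameko}
M. Kameko, \emph{On the motivic Peterson conjecture}, arXiv:1710.06594 (2017).

\bibitem{kameko-mimura}
M. Kameko and M. Mimura, \emph{M\`ui invariants and Milnor operations}, Geom. Topol. Monogr. \textbf{11} (2007), 107--140; arXiv:0903.4912.

\bibitem{moore}
E. H. Moore, \emph{A two-fold generalization of Fermat's theorem}, Bull. Amer. Math. Soc. \textbf{2} (1896), 189--199.

\bibitem{phuc}
D. V. Ph\'uc, \emph{A nonvanishing criterion and families of counterexamples to the motivic Peterson conjecture}, arXiv:2602.00118 (2026).

\bibitem{voevodsky}
V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\bibitem{walker-wood}
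G. Walker and R. M. W. Wood, \emph{Polynomials and the mod $2$ Steenrod algebra. Vol. 1. The Peterson hit problem}, London Math. Soc. Lecture Note Ser., vol. 441, Cambridge University Press, Cambridge, 2018.

\bibitem{wood}
R. M. W. Wood, \emph{Steenrod squares of polynomials and the Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 307--309.

\end{thebibliography}

\end{document}
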